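\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Drude-Lorentz essential spectrum by factorisation]{The essential spectrum of the dissipative Drude-Lorentz model by factorisation}
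\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ferraresso and Marletta which splits the essential spectrum of the lossy Drude-Lorentz system, in an unbounded Lipschitz open set of $\R^3$, into a part at infinity and a part carried by gradient fields. The proof consists of two operator identities and the classical compact embedding for Maxwell's equations.\\
We also treat their enclosure of spectral pollution under domain truncation. A waveguide example shows that it fails in the stated generality, and we prove a corrected version with the same tools.\\[0.2cm]
\emph{Classification:} 35P05 \: 35Q61 \: 47A53 \: 47A56
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A lossy Drude material filling a perfectly conducting enclosure $\Omega\subset\R^3$ is governed, at frequency $\omega$, by
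\begin{equation}\label{PDE}
\curl H=-i\Big(\omega-\frac{\theta_e^2}{\omega+i\gamma_e}\Big)E,\quad
\curl E=i\Big(\omega-\frac{\theta_m^2}{\omega+i\gamma_m}\Big)H,\quad
\nu\times E|_{\partial\Omega}=0.
\end{equation}
Throughout, $\Omega$ is an unbounded open set with locally Lipschitz boundary and arbitrary topology, and $\gamma_e,\gamma_m>0$ are constants. The functions $\theta_e,\theta_m\in L^\infty(\Omega,\R)$ are \emph{asymptotically constant}: for some $\theta_e^0,\theta_m^0\in\R$,
\begin{equation}\label{limit}
\lim_{r\to\infty}\norm{\theta_*-\theta_*^0}_{L^\infty(\Omega\setminus B_r)}=0,\qquad *=e,m,
\end{equation}
where $B_r=B(0,r)$.

Maxwell's equations are not elliptic, and a local change of the coefficients can move the essential spectrum. This was studied for conductive media by Lassas \cite{Lassas} in bounded domains. For unbounded domains, Alberti, Brown, Marletta and Wood \cite{ABMW} separated the local contribution from the contribution of infinity, under a topological hypothesis later removed by B\"ogli, Ferraresso, Marletta and Tretter \cite{BFMT}. Ferraresso and Marletta \cite{FM} extended the method of \cite{BFMT} to \eqref{PDE}. Our aim is a simpler proof of their theorem. Numbered statements in these papers are cited from the arXiv versions.

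\subsection{Notation and standard facts}\label{notation}
\noindent$\bullet$ The operator $\curl$ acts in $L^2(\Omega)^3$ on its maximal domain $H(\curl,\Omega)$. Its restriction to $H_0(\curl,\Omega)$, the graph closure of $C_c^\infty(\Omega)^3$, is $\curl_0$. Thus $\curl_0^*=\curl$.\\
$\bullet$ $P_\nabla$ is the orthogonal projection onto $\nabla\dot H^1_0(\Omega)$, the $L^2$-closure of $\nabla C_c^\infty(\Omega)$. Its kernel is the space $H(\Div0,\Omega)$ of divergence-free fields.\\
$\bullet$ For a family $F$ of closed, densely defined operators, $\sigma(F)=\{\omega:0\in\sigma(F(\omega))\}$, and $\rho(F)$ is the rest of the parameter domain. As in \cite[Chapter IX]{EE}, $\omega\notin\sigma_{ek}(F)$ means that $F(\omega)$ is semi-Fredholm ($k=1$), semi-Fredholm with finite nullity ($k=2$), Fredholm ($k=3$), or Fredholm of index zero ($k=4$). These four conditions agree if $\dim\ker F(\omega)=\dim\ker F(\omega)^*$. We write $\sigma_e=\sigma_{e2}$.\\
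$\bullet$ Domains of closed operators carry the graph norm. We use three facts about bounded operators between Hilbert spaces: a range of finite codimension is closed; compact perturbations preserve the Fredholm property; and if two of $X$, $Y$, $XY$ are Fredholm, so is the third.\\
$\bullet$ \emph{The Weck-Weber theorem} \cite{Weck,Weber}, see also \cite{BPS}. Let $\mathcal O$ be a bounded Lipschitz domain. A set of fields $u$ for which $u$, $\curl u$ and $\Div u$ are bounded in $L^2(\mathcal O)$ is relatively compact in $L^2(\mathcal O)^3$, provided that all of them satisfy $\nu\times u=0$ on $\partial\mathcal O$, or all of them satisfy $\nu\cdot u=0$ on $\partial\mathcal O$.

\subsection{Operator formulations and main results}
The Maxwell operator
\[
A=\begin{pmatrix}0&i\curl\\-i\curl_0&0\end{pmatrix},\qquad
\dom A=H_0(\curl,\Omega)\oplus H(\curl,\Omega),
\]
is self-adjoint in $\cH=L^2(\Omega)^3\oplus L^2(\Omega)^3$. Put $\Theta_*(\omega)=\omega^2+i\gamma_*\omega-\theta_*^2$. Away from the poles $-i\gamma_e,-i\gamma_m$, which are always excluded, \eqref{PDE} corresponds to the pencil
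\[
\cL(\omega)=A-\diag\Big(\frac{\Theta_e(\omega)}{\omega+i\gamma_e},\frac{\Theta_m(\omega)}{\omega+i\gamma_m}\Big).
\]
Suppressing $\omega$, we abbreviate
\[
\eps=\frac{\Theta_e(\omega)}{(\omega+i\gamma_e)(\omega+i\gamma_m)},\qquad \mu=\Theta_m(\omega).
\]
Replacing $\theta_*$ by $\theta_*^0$ gives constants $\eps_\infty$, $\mu_\infty$, and we set $f(\omega)=\eps_\infty\mu_\infty$. The number $\im\mu=\re\omega\,(2\im\omega+\gamma_m)$ does not depend on $x$, and it is non-zero exactly on
\[
\Sigma=\{\omega\in\C:\re\omega\,(\im\omega+\gamma_m/2)\ne0\}.
\]
For $\omega\in\Sigma$, the Schur complement and its counterpart at infinity are
\[
\cS_1(\omega)=\curl\mu^{-1}\curl_0-\eps,\qquad
\cS_\infty(\omega)=\mu_\infty^{-1}C-\eps_\infty .
\]
Products have their natural domains, and $C$ is the non-negative self-adjoint operator $\curl\curl_0$ in $H(\Div0,\Omega)$. Finally, $G(\omega)=-P_\nabla\eps P_\nabla$ acts in $\ran P_\nabla$. Both reduced pencils come from a single self-adjoint operator: with $K_e=P_\nabla\theta_e^2P_\nabla$ in $\ran P_\nabla$,
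\begin{equation}\label{reduced}
\cS_\infty(\omega)=\frac{C-f(\omega)}{\mu_\infty},\qquad
G(\omega)=\frac{K_e-(\omega^2+i\gamma_e\omega)}{(\omega+i\gamma_e)(\omega+i\gamma_m)}.
\end{equation}

\begin{theorem}[{Ferraresso and Marletta \cite[Theorem 1.1]{FM}}]\label{main}
For $k=1,2,3,4$,
\begin{equation}\label{dec}
\sigma_{ek}(\cL)\cap\Sigma=\sigma_{ek}(\cS_1)\cap\Sigma=\big(\sigma_{ek}(\cS_\infty)\cup\sigma_{ek}(G)\big)\cap\Sigma .
\end{equation}
Moreover $\sigma_{ek}(\cS_\infty)\cap\Sigma=\{\omega\in\Sigma:f(\omega)\in\sigma_e(C)\}$ and, with $\delta=\norm{\theta_e^2}_\infty-\gamma_e^2/4$,
\begin{equation}\label{encl}
\sigma_{ek}(G)\subset
\begin{cases}
-i[0,\gamma_e)&\text{if }\delta\le0,\\
-i[0,\gamma_e)\cup\big([-\sqrt\delta,\sqrt\delta]-i\gamma_e/2\big)&\text{if }\delta>0.
\end{cases}
\end{equation}
\end{theorem}

\begin{rem}
The horizontal segment in \eqref{encl} is printed without its endpoints in \cite{FM}. They must be included: if $\theta_e$ is a constant larger than $\gamma_e/2$, then $G(\omega)=0$ at both.
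\end{rem}

We keep the basic idea of \cite{ABMW,BFMT,FM}, that the Helmholtz decomposition makes the problem triangular up to a compact term. Like those papers, we obtain the compactness from the Weck-Weber theorem. The proof is shorter in three places.\\[0.1cm]
(1) In \cite{FM}, the first equality in \eqref{dec} requires accretive forms on two halves of $\Sigma$, a bounded closure for $\curl_0\cS_1(\omega)^{-1}\curl$, and separate arguments for the two inclusions (Theorem 2.6, Corollary 2.8, Lemma 2.11 and Proposition 2.12 there). Since $\im\mu$ is constant, one resolvent of a self-adjoint operator does all this; see \eqref{id1}.\\
(2) In $\cS_1$ the coefficient $\theta_m$ sits in the principal part. Freezing it changes the operator domain and calls for a comparison of resolvents \cite[Proposition 3.4]{FM}. In the first-order system, a single compact perturbation freezes both coefficients. The first-order system is also used in \cite{ABMW}, but with vector potentials and finite-dimensional spaces of harmonic fields. We need neither.\\
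(3) The theorem on unbounded triangular operator matrices \cite[Theorem 8.1]{BFMT}, which \cite{FM} quotes, is replaced by the factorisation \eqref{id2}.\\[0.1cm]
\indent The second principal result of \cite{FM}, Theorem 5.13, states that the spectral pollution caused in $\Sigma$ by domain truncation lies in the essential numerical range $W_e(\cS_\infty)$. This is false for general truncations, even in an empty rectangular waveguide (Proposition \ref{counter}). We prove instead an enclosure whose threshold depends on the truncated domains, assuming that they eventually agree with $\Omega$ in every ball (Theorem \ref{trunc}). For such domains it gives the enclosure of \cite{FM} whenever $0\in\sigma_e(C)$. It also does so in the example considered there.

Sections \ref{sec:schur} and \ref{sec:dec} prove the two equalities in \eqref{dec}, and Section \ref{sec:red} reads off the rest of Theorem \ref{main}. Domain truncation is treated in Section \ref{sec:poll}, and the counterexample is in Section \ref{sec:ex}.

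\section{The Schur complement}\label{sec:schur}

Put $M=\diag(\eps,\mu)$ and $T=A-M$. With $c=\omega+i\gamma_m\neq0$,
\begin{equation}\label{scale}
\cL(\omega)=\diag(c,1)\,T\,\diag(1,c^{-1}),
\end{equation}
so we may study $T$ in place of $\cL(\omega)$. The conjugation $J(E,H)=(\overline E,-\overline H)$ satisfies $JTJ=T^*$, whence
\begin{equation}\label{sym}
\dim\ker T=\dim\ker T^*.
\end{equation}
The next lemma is stated abstractly because it will be used twice.

\begin{lemma}\label{schur}
Let $D$ be a closed, densely defined operator from a Hilbert space $\cH_1$ to a Hilbert space $\cH_2$. Let $\eps$ and $\mu$ be bounded operators in $\cH_1$ and $\cH_2$, with $\mu-i\kappa$ self-adjoint for some real $\kappa\ne0$. Set
\[
T=\begin{pmatrix}-\eps&iD^*\\-iD&-\mu\end{pmatrix},\qquad S=D^*\mu^{-1}D-\eps .
\]
Then $S$ is closed and densely defined, $S$ and $T$ have the same nullity and deficiency, and $\ran S$ is closed if and only if $\ran T$ is.
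\end{lemma}

\begin{proof}
Let $T_0$, $S_0$ be the same operators with $i\kappa$ in place of $\eps$. As $T_0+i\kappa$ is self-adjoint, $T_0$ has a bounded inverse $R=(R_{jl})_{j,l=1}^2$. The equation $T_0(E,H)=(F,0)$ says precisely that
\[
E\in\dom S_0,\qquad H=-i\mu^{-1}DE,\qquad S_0E=F.
\]
Hence $S_0$ has the bounded inverse $R_{11}$, and $S$ is closed. The same reasoning for $T_0^*$ shows that $R_{11}^*$ is injective, so $\dom S=\ran R_{11}$ is dense.

With $b=i\kappa-\eps$ we have $T=T_0+\diag(b,0)$ and $S=S_0+b$. Therefore
\begin{equation}\label{id1}
TR=\begin{pmatrix}I+bR_{11}&bR_{12}\\0&I\end{pmatrix}
=\begin{pmatrix}I&bR_{12}\\0&I\end{pmatrix}\begin{pmatrix}SR_{11}&0\\0&I\end{pmatrix}.
\end{equation}
The first factor on the right is boundedly invertible, while $R$ and $R_{11}$ are bijections onto $\dom T$ and $\dom S$. The remaining claims follow.
\end{proof}

For $\omega\in\Sigma$, take $D=\curl_0$ and $\kappa=\im\mu$. Then $S=\cS_1(\omega)$, and the first equality in \eqref{dec} is proved.

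\section{Decomposition of the essential spectrum}\label{sec:dec}

Let $P_m$ be the orthogonal projection onto $\ker\curl$, and put
\[
P=\diag(P_\nabla,P_m),\qquad Q=I-P.
\]
We have $AP=0$. Since $A$ is self-adjoint, $P$ and $Q$ reduce it, and $A=AQ=QA$.

\begin{lemma}\label{compact}
If $V$ is a bounded matrix function tending to zero at infinity, then $VQ:\dom A\to\cH$ is compact.
\end{lemma}

\begin{proof}
Let $u$ range over a bounded subset of $\dom A$, and write $Qu=(E,H)$. These pairs are bounded in $\dom A$, with $\Div E=0$ and $\nu\times E=0$. Also $H$ is orthogonal to $\nabla H^1(\Omega)\subset\ker\curl$, so $\Div H=0$ and $\nu\cdot H=0$.

Each point of $\overline\Omega$ has an open neighbourhood $N$ such that $\Omega\cap N$ is a bounded Lipschitz domain. For $\chi\in C_c^\infty(N)$, the product rule shows that the fields $\chi E$ and $\chi H$ satisfy the hypotheses of the Weck-Weber theorem in $\Omega\cap N$. So $\chi Q$ is compact. By a finite partition of unity $1_{B_r}Q$ is compact for every $r$, and $V1_{B_r}Q\to VQ$ in norm as $r\to\infty$.
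\end{proof}

From now on
\[
M_\infty=\diag(\eps_\infty,\mu_\infty),\qquad T_\infty=A-M_\infty,\qquad V=M-M_\infty .
\]
Lemma \ref{compact} applies to $V$ by \eqref{limit}. Since $\eps_\infty$ and $\mu_\infty$ are scalars, $P$ and $Q$ reduce $M_\infty$ and $T_\infty$.

\begin{prop}\label{split}
The operator $T$ is Fredholm if and only if $PMP|_{\ran P}$ and $T_\infty|_{\ran Q}$ are both Fredholm.
\end{prop}

\begin{proof}
From $A=AQ$ and $PT_\infty Q=0$ we get
\[
T+VQ=T_\infty Q-MP=(Q-MP)(P+T_\infty Q).
\]
Splitting the first factor gives, on $\dom A$,
\begin{equation}\label{id2}
T+VQ=\underbrace{(Q-PMP)}_{X}\,(I-QMP)\,\underbrace{(P+T_\infty Q)}_{Y}.
\end{equation}
Here $VQ$ is compact, and $I-QMP$ has the inverse $I+QMP$. So if $X$ and $Y$ are Fredholm, then $T$ is.

Conversely, if $T$ is Fredholm, then \eqref{id2} shows that $\ran X$ has finite codimension. But $X$ is the orthogonal sum of an identity, $G(\omega)$ and $-P_m\mu P_m$, each an affine function of a bounded self-adjoint operator. Thus $X$ is normal, $\ker X=(\ran X)^\perp$, and $X$ is Fredholm. By \eqref{id2}, so is $Y$.
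\end{proof}

\begin{proof}[Proof of the second equality in \eqref{dec}]
Let $\omega\in\Sigma$. In $\ran P_m$, the operator $P_m\mu P_m$ differs from a self-adjoint operator by the non-zero constant $i\im\mu$, so it is invertible. Hence $PMP|_{\ran P}$ is Fredholm if and only if $G(\omega)$ is.

Next apply Lemma \ref{schur} with coefficients $\eps_\infty$, $\mu_\infty$, taking for $D$ the part of $\curl_0$ which acts from $H(\Div0,\Omega)$ to $(\ker\curl)^\perp$. Since $Q$ reduces $A$, the adjoint $D^*$ is the corresponding part of $\curl$, and $D^*D=C$. So $T_\infty|_{\ran Q}$ is Fredholm if and only if $\cS_\infty(\omega)$ is.

By Proposition \ref{split}, the outer members of \eqref{dec} agree for $k=3$. By \eqref{sym} and \eqref{reduced}, neither depends on $k$.
\end{proof}

\section{Spectrum of the reduced pencils}\label{sec:red}

\begin{proof}[End of the proof of Theorem \ref{main}]
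The description of $\sigma_{ek}(\cS_\infty)$ is immediate from \eqref{reduced}. Likewise, $\omega\in\sigma_{ek}(G)$ if and only if $\omega$ is not a pole and
\[
\omega=-\frac{i\gamma_e}2\pm\sqrt{s-\frac{\gamma_e^2}4}\qquad\text{for some }s\in\sigma_e(K_e).
\]
Since $0\le K_e\le\norm{\theta_e^2}_\infty$, this gives \eqref{encl}.
\end{proof}

\begin{rem}
For bounded $\Omega$ the proof works with arbitrary constants $\theta_e^0$, $\theta_m^0$. Lemma \ref{compact} then shows that $Q$ itself is compact on $\dom A$, so $\sigma_e(C)=\emptyset$.
\end{rem}

\begin{rem}
Proposition \ref{split} does not require $\omega\in\Sigma$, so it also covers the two lines omitted from \eqref{dec}. Let $K_m=P_m\theta_m^2P_m$ in $\ran P_m$. Away from the poles, $\omega\in\sigma_{ek}(\cL)$ if and only if
\[
f(\omega)\in\sigma_e(C),\quad\text{or}\quad \omega^2+i\gamma_e\omega\in\sigma_e(K_e),\quad\text{or}\quad \omega^2+i\gamma_m\omega\in\sigma_e(K_m).
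\]
Indeed, $PMP|_{\ran P}$ fails to be Fredholm exactly when the second or third condition holds. If $\mu_\infty\ne0$, a scaling of the form \eqref{scale} turns $\mu_\infty$ into $i$ and preserves $\eps_\infty\mu_\infty$. Lemma \ref{schur} then shows that $T_\infty|_{\ran Q}$ fails to be Fredholm exactly when the first condition holds. If $\mu_\infty=0$, normalised gradients of test functions whose supports go to infinity form a singular sequence for $P_m\mu P_m$, so both sides of the equivalence are true. For bounded domains, the role of the two scalar problems is known from \cite{BCC}.
\end{rem}

\section{Domain truncation and spectral pollution}\label{sec:poll}

Let $\Omega_n\subset\Omega$ be bounded Lipschitz open sets which exhaust $\Omega$ in the sense that
\begin{equation}\label{exh}
\text{for each }r>0,\qquad \Omega_n\cap B_r=\Omega\cap B_r\quad\text{for all large }n.
\end{equation}
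The statement in \cite{FM} asks only for an increasing exhaustion, but its compactness argument takes place in a fixed set $\Omega\cap B_r$. We make no claim about exhaustions violating \eqref{exh}.

Denote by $A_n$, $T_n$, $\cL_n$ the operators on $\Omega_n$, and extend fields on $\Omega_n$ by zero. The pollution set $\sigma_{\rm poll}$ consists of the $\omega\in\rho(\cL)$ with $\liminf_n\dist(\omega,\sigma(\cL_n))=0$. Let $\lambda_*\in[0,\infty]$ be the infimum of all limits of $\norm{\curl w_n}^2$, where $n$ runs through any subsequence and
\[
w_n\in H_0(\curl,\Omega_n)\cap H(\Div0,\Omega_n),\qquad\norm{w_n}=1,\qquad w_n\wto0 .
\]
This number depends only on the domains. It is the bottom of a limiting essential numerical range, cf.\ \cite{BMT}. We work in the open set
\[
\cU=\{\omega\in\Sigma\setminus\sigma_e(G):f(\omega)\notin[\lambda_*,\infty)\}.
\]

For real $\chi\in C_c^\infty(\R^3)$ and large $n$, condition \eqref{exh} implies that multiplication by $\chi$ maps $\dom A_n$ into $\dom A$ and $\dom A$ into $\dom A_n$. The commutator $[A,\chi]$ is multiplication by a matrix of norm $|\nabla\chi|$. We fix such a cut-off $\chi_1$, equal to $1$ on $B_1$, and put $\chi_r=\chi_1(\cdot/r)$.

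The middle step of the next proof is a div-curl argument; see \cite{Pauly} for the derivation of such results from compact embeddings.

\begin{lemma}\label{stab}
Let $\omega\in\cU$. Suppose that, along a subsequence, $u_n\in\dom A_n$, $\norm{u_n}=1$ and $\cL_n(\omega)u_n\to0$. Then $\omega$ is an eigenvalue of $\cL$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may assume instead that $T_nu_n\to0$. Pass to a subsequence with $u_n=(E_n,H_n)\wto u$. Taking weak limits in
\[
T(\chi u_n)=\chi T_nu_n+[A,\chi]u_n
\]
gives $\chi u_n\wto\chi u$ in $\dom A$ and $T(\chi u)=[A,\chi]u$. With $\chi=\chi_r$ and $r\to\infty$ we obtain $Tu=0$, because $T$ is closed. It remains to rule out $u=0$, so assume that $u=0$.

We first show that $v_n=\chi u_n\to0$ for every cut-off $\chi$. Put $g_n=PMv_n$. Then $g_n\wto0$ and $Ag_n=0$, so $\chi g_n\wto0$ in $\dom A$. If $\psi$ is a cut-off equal to $1$ near $\supp\chi$, then $T_nu_n\to0$ and $A=QA$ give
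\[
\norm{g_n}^2=(Mu_n,\chi g_n)=\big(A(\psi u_n),Q\chi g_n\big)+o(1).
\]
This tends to zero by Lemma \ref{compact}, since $A(\psi u_n)$ is bounded and supported in $\supp\psi$. By the same lemma, $PMPv_n=g_n-PVQv_n\to0$. As $PMP|_{\ran P}$ is Fredholm and $Pv_n\wto0$, we get $Pv_n\to0$. Hence $v_n=1_{\supp\chi}(Pv_n+Qv_n)\to0$.

It follows that $Vu_n\to0$. Therefore, in $L^2(\Omega_n)^3$,
\begin{equation}\label{frozen}
i\curl H_n=\eps_\infty E_n+o(1),\qquad \curl E_n=i\mu_\infty H_n+o(1),
\end{equation}
and integration by parts yields
\begin{equation}\label{energy}
\norm{\curl E_n}^2=\mu_\infty(i\curl H_n,E_n)+o(1)=f(\omega)\norm{E_n}^2+o(1).
\end{equation}
Since $\mu_\infty\ne0$, these relations show that $H_n\to0$ along any subsequence on which $E_n\to0$. Thus $\liminf\norm{E_n}>0$.

Also $\eps_\infty\ne0$, for otherwise gradients with supports going to infinity would give $\omega\in\sigma_e(G)$. Let $w_n$ be the projection of $E_n$ onto $H(\Div0,\Omega_n)$. Then $w_n\in H_0(\curl,\Omega_n)$ and $\curl w_n=\curl E_n$. As $\curl H_n$ is divergence-free, \eqref{frozen} gives $w_n-E_n\to0$. Normalising $w_n$ in \eqref{energy}, we find $f(\omega)\in[\lambda_*,\infty)$, which contradicts $\omega\in\cU$.
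\end{proof}

\begin{theorem}\label{trunc}
Under assumption \eqref{exh},
\[
\sigma_{\rm poll}\cap\Sigma\subset\{\omega\in\Sigma:f(\omega)\in[\lambda_*,\infty)\}.
\]
Every isolated eigenvalue of $\cL$ in $\cU$ is the limit of a sequence $\omega_n\in\sigma(\cL_n)$.
\end{theorem}

\begin{proof}
The deduction from Lemma \ref{stab} is standard, cf.\ \cite{Boegli}. By \eqref{sym} on $\Omega_n$, the operator $\cL_n(z)$ is invertible as soon as it is bounded below. Moreover, $\cL_n(z)-A_n$ is norm continuous in $z$, uniformly in $n$. So for every compact $Z\subset\cU\cap\rho(\cL)$ there is a constant $c_Z$ with
\begin{equation}\label{bound}
\norm{\cL_n(z)^{-1}}\le c_Z\qquad\text{for all }z\in Z\text{ and all large }n.
\end{equation}
Otherwise there would be points $z_n\to\omega\in Z$ and unit vectors $u_n$ with $\cL_n(z_n)u_n\to0$ along a subsequence, contrary to Lemma \ref{stab}. Thus the open set $\cU\cap\rho(\cL)$ contains no pollution. Since $\sigma_e(G)\cap\Sigma\subset\sigma(\cL)$ by Theorem \ref{main}, the enclosure follows.

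Now let $\omega\in\cU$ be an isolated eigenvalue, with eigenvector $u$. Take any small closed disc in $\cU$, centred at $\omega$, whose boundary $Z$ lies in $\rho(\cL)$. Suppose that it misses $\sigma(\cL_n)$ for infinitely many $n$. For these $n$, the maximum principle extends \eqref{bound} to $z=\omega$. Fixing $r$ and taking $n$ large, we get
\[
\norm{\chi_ru}\le c_Z\norm{\cL_n(\omega)\chi_ru}=c_Z\norm{[A,\chi_r]u}.
\]
Letting $r\to\infty$ gives $u=0$, a contradiction.
\end{proof}

\begin{rem}\label{compare}
Let $\lambda_e=\inf\sigma_e(C)$. The essential numerical range of $C$ is $[\lambda_e,\infty)$ by \cite[Theorem 3.8]{BMT}, so
\[
W_e(\cS_\infty)\cap\Sigma=\{\omega\in\Sigma:f(\omega)\in[\lambda_e,\infty)\}.
\]
The assertions on pollution and approximation in \cite[Theorem 5.13]{FM} are therefore those of Theorem \ref{trunc} with $\lambda_e$ in place of $\lambda_*$. Under \eqref{exh} they hold whenever $\lambda_*\ge\lambda_e$, and in particular if $\lambda_e=0$. This includes every $\Omega$ containing arbitrarily large balls \cite[Section 4.1]{FM26}.
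\end{rem}

\section{Example}\label{sec:ex}

Consider the waveguide $\Omega=(0,\infty)\times\Pi$, where $\Pi=(0,L_2)\times(0,L_3)$. Separation of variables gives $\sigma_e(C)=[\lambda_e,\infty)$ with $\lambda_e=\pi^2/\max\{L_2,L_3\}^2$; see \cite[Example 2.6]{BFMT}.

In \cite[Section 6]{FM} it is truncated to boxes $(0,L_1)\times\Pi$. In such a box, the eigenvalues of $\curl\curl_0$ on divergence-free fields are $\pi^2\sum_{j}k_j^2/L_j^2$, where at most one of the integers $k_1,k_2,k_3$ vanishes. All are at least $\lambda_e$. Hence $\lambda_*\ge\lambda_e$, and the enclosure of \cite{FM} is valid for these truncations.

A differently shaped cut can destroy it. The reason is classical: a coaxial cable, unlike a hollow guide, carries waves of every frequency (see \cite{Filonov,FM26}).

\begin{prop}\label{counter}
Let $\Pi=(0,1)^2$, $\Pi_0=[\frac13,\frac23]^2$, $\theta_e=\theta_m=0$ and
\[
\Omega_n=\big((0,2n)\times\Pi\big)\setminus\big([n,2n]\times\Pi_0\big).
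\]
These bounded, connected Lipschitz domains increase to $\Omega$ and satisfy \eqref{exh}, but $\sigma_{\rm poll}\cap\Sigma\not\subset W_e(\cS_\infty)$.
\end{prop}

\begin{proof}
Here $\cL(\omega)=A-\omega$, $f(\omega)=\omega^2$, $\sigma_e(G)=\{0\}$ and $\lambda_e=\pi^2$. So the interval $(0,\pi)\subset\Sigma$ is disjoint from $W_e(\cS_\infty)$. By Theorem \ref{main} it is also disjoint from $\sigma_e(A)$. Since $A$ is self-adjoint, we can pick $\omega\in(0,\pi)\cap\rho(\cL)$.

Let $\varphi(x_2,x_3)$ be the harmonic function in $H^1(\Pi\setminus\Pi_0)$ equal to $1$ on $\partial\Pi_0$ and to $0$ on $\partial\Pi$. For $g\in C_c^\infty(n,2n)$ put
\[
u_g=g(x_1)\,(\nabla\varphi,\ e_1\times\nabla\varphi).
\]
The function $\varphi$ is an $H^1$-limit of smooth functions which are constant near each boundary component, so $g\nabla\varphi\in H_0(\curl,\Omega_n)$. Using $\Delta\varphi=0$, we compute
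\[
\curl(g\nabla\varphi)=g'\,e_1\times\nabla\varphi,\qquad
\curl(g\,e_1\times\nabla\varphi)=-g'\,\nabla\varphi .
\]
Thus $u_g\in\dom A_n$ and $A_nu_g=u_{-ig'}$. Choose $g(x_1)=e^{i\omega x_1}\eta(x_1/n)$ with $0\ne\eta\in C_c^\infty(1,2)$. As $A_n$ is self-adjoint,
\[
\dist(\omega,\sigma(A_n))\le\frac{\norm{(A_n-\omega)u_g}}{\norm{u_g}}=\frac{\norm{\eta'}}{n\norm{\eta}}\to0 .
\]
Hence $\omega\in\sigma_{\rm poll}$.
\end{proof}

\begin{rem}
The proof in \cite{FM} relies on Lemma 5.12 there, which asserts that divergence-free test fields are dense in $H_0(\curl,\Omega_n)\cap H(\Div0,\Omega_n)$. Limits of such fields remain divergence-free when extended by zero, whereas $g\nabla\varphi$ does not. The failure of this density is also noted in \cite[Section 3.1]{FM26}. It has no bearing on Theorem \ref{main}.
\end{rem}

\end{document}
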